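\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{question*}{Question}
\numberwithin{equation}{section}

\def\dbN{{\mathbb N}}\def\dbZ{{\mathbb Z}}\def\dbQ{{\mathbb Q}}\def\dbR{{\mathbb R}}
\def\calC{{\mathcal C}}\def\grp{{\mathfrak p}}
\def\eps{\varepsilon}
\def\le{\leqslant}\def\ge{\geqslant}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title{Smooth values of cubic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We produce smooth values of $f\in\dbZ[t]$ by composing $f$ with functions
on a hyperbola. For every cubic $f$ and every $\eps>0$, we find a fixed natural number $v$
such that $v^3f(n/v)$ is $n^\eps$-smooth for infinitely many $n\in\dbN$. One may take $v=1$
for all reducible cubics and for the trinomials $at^3-t+b$. At integral arguments, the method
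also lowers Schinzel's exponents for general quartic and quintic polynomials from
$0.559\ldots$ and $0.692\ldots$ to $1/2+\eps$.\end{abstract}
\maketitle

\section{Introduction}
This paper concerns polynomial values having only small prime factors. Write $P^+(m)$ for the
largest prime factor of a non-zero integer $m$, with $P^+(\pm1)=1$, and call $m$
$y$-{\it smooth} if $P^+(m)\le y$. We adopt the terminology of Bober, Fretwell, Martin and
Wooley \cite{BFMW}. A polynomial $f\in\dbZ[t]$ {\it admits smoothness} $\theta$ if
$P^+(f(n))\le |f(n)|^\theta$ for infinitely many integers $n$. It {\it admits polysmoothness}
$\theta$ if, for some non-constant $g\in\dbZ[t]$, no irreducible factor of $f(g(t))$ has degree
exceeding $\theta\deg f(g(t))$.

It is conjectured that all non-constant polynomials admit smoothness $\eps$ for each $\eps>0$.
The quadratic case is settled in \cite{BFMW}, and so the first open case is the following.

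\begin{question*} Let $f\in\dbZ[t]$ be cubic and let $\eps>0$. Is $f(n)$ an $n^\eps$-smooth
number for infinitely many $n\in\dbN$?
\end{question*}

Our main theorem answers this question affirmatively, for every cubic, up to a fixed rescaling
of the variable. When $f$ has degree $d$ and $v\in\dbN$, put
$$f_v(t)=v^df(t/v)\in\dbZ[t].$$

\begin{theorem}\label{theorem1.1} Let $f\in\dbZ[t]$ be cubic, and let $\eps>0$. Then there is
a natural number $v=v(f,\eps)$ such that $f_v(n)$ is $n^\eps$-smooth for infinitely many
$n\in\dbN$ coprime to $v$. In particular, the polynomial $f_v$ admits smoothness $\eps$.
\end{theorem}

Thus $f$ has infinitely many values of the conjectured smoothness on the progression
$v^{-1}\dbZ$. This falls short of the conjecture itself, which requires $v=1$. We do not prove
that one may take $v=1$ for every irreducible cubic, and in \S7 we identify what prevents our
construction from doing so.

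For general cubics, Schinzel \cite[Theorem 15]{Sch} obtained the smoothness exponent
$0.3818\ldots$, and Cung and Hong \cite{CH} have since shown that
$P^+(f(n))<n^{3/4+\eps}$ infinitely often. We know of no better bound than theirs when a fixed
denominator is permitted, and Theorem \ref{theorem1.1} replaces its exponent $3/4$ by $0$. Sieve
methods become available when the denominator grows with the numerator. Balog, Blomer, Dartyge
and Tenenbaum \cite{BBDT} show that a binary cubic form is $x^{1/\sqrt e+\eps}$-smooth at a
positive proportion of the integer points in $[1,x]^2$, and Lachand \cite{Lac} gives an
asymptotic formula for the number of smooth values of $X^3+2Y^3$. Such results say nothing about
the values taken on a single line.

For two classes of cubics we can dispense with the denominator. The first is covered by a
result valid in all degrees.

\begin{theorem}\label{theorem1.2} Let $f\in\dbZ[t]$ be a product of any number of linear
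polynomials and at most one quadratic polynomial, and let $\eps>0$. Then there exists
$g\in\dbZ[t]$ of odd degree such that each irreducible factor of $f(g(t))$ has degree at most
$\eps\deg g$. In particular, every reducible cubic admits polysmoothness $\eps$.
\end{theorem}

The case of linear factors alone follows from the method of Balog and Wooley \cite{BW} (see
\cite[Theorem 2.1]{BFMW}), and the case of a quadratic alone is \cite[Theorem 1.1]{BFMW}. The
second class consists of trinomials, for which \cite[Theorem 1.5(ii)]{BFMW} supplies
polysmoothness $2/3$.

\begin{theorem}\label{theorem1.3} Let $f(t)=at^3-t+b$, where $a,b\in\dbZ$ and $ab\ne0$. Then
for each $\eps>0$, the value $f(n)$ is $n^\eps$-smooth for infinitely many $n\in\dbN$.
\end{theorem}

The conjecture therefore holds, for instance, for $t^3-t-1$ and $t^3+t+1$.

For general polynomials of degree four and five, the best exponents known to us are those
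found by Schinzel \cite[Theorem 15]{Sch} in 1967, namely $0.5590\ldots$ and $0.6928\ldots$.
They correspond to prime factors of size about $n^{2.236}$ and $n^{3.464}$. Cung and Hong
\cite{CH} do better for reducible quartics. We improve both of Schinzel's exponents, with no
hypothesis on $f$ and with no denominator.

\begin{theorem}\label{theorem1.4} Let $f\in\dbZ[t]$ have degree $d\in\{4,5\}$. Then
$P^+(f(n))\ll_f n^{d/2}$ for infinitely many $n\in\dbN$. Hence $f$ admits smoothness
$\frac12+\eps$ for each $\eps>0$.
\end{theorem}

The idea behind Theorem \ref{theorem1.1} is as follows. In \cite{BFMW}, a quadratic irrational
$\alpha$ is written as $a\gamma^k+b$ with $a,b\in\dbQ$ and $\gamma\in\dbQ(\alpha)$, whereupon
$at^k+b-\alpha$ has a cyclotomic factorisation. In a cubic field one needs a third coefficient.
As is observed at the end of \cite[\S4]{BFMW}, adding a term in $t^{2k}$ leaves half of the
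composition uncontrolled. We add a term in $t^{-k}$ instead. The relevant equation for $t^k$ then
has the roots $\gamma^k$ and $\kappa\gamma^{-k}$, where $\kappa$ lies in the field of
coefficients. The device of Balog and Wooley \cite{BW}, which assigns coprime exponents to
different factors, absorbs $\kappa$, and both halves acquire cyclotomic factorisations. Finally,
we keep the denominators bounded by letting $t$ run over units of a real quadratic field. Pell
equations and their recurrence sequences have served related purposes before (see
\cite[Theorem 14]{Sch} and \cite{CH}).

We prove Theorem \ref{theorem1.2} in \S2. A general lemma on hyperbolae is given in \S3, and
Theorem \ref{theorem1.1} is deduced in \S4. Theorems \ref{theorem1.3} and \ref{theorem1.4}
occupy \S\S5 and 6. Throughout, $\delta$ is a number with $0<\delta<1$, small in terms of
$\eps$. Since $\sum_p1/p$ diverges, there are natural numbers $k$, coprime to any prescribed
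non-zero integer, for which
\begin{equation}\label{1.1}
\phi(k)<\delta k.
\end{equation}
Implicit constants may depend on all the data of a construction, but not on the running
variables $j$ and $n$.

\section{A construction for reducible polynomials}
We combine the constructions of \cite[\S\S2 and 4]{BFMW}, dealing with the quadratic factor
first. The following variant of the argument in \cite[\S4]{BFMW} gives the control over
denominators needed to treat the linear factors afterwards.

\begin{lemma}\label{lemma2.1} Let $\omega$ be an algebraic integer of degree $2$ with conjugate
$\omega'$, let $N\in\dbN$, and put $s=2N(\omega-\omega')^2$ and $\beta=1+s\omega$. Let
$k\in\dbN$ be coprime to $s$, and write $\beta^k=A_0\omega+B$ with $A_0,B\in\dbZ$. Then $A_0$ is
a non-zero multiple of $s$, one has $(A_0,B)=1$, and $B$ is a $k$-th power modulo $NA_0$.
\end{lemma}

\begin{proof} Since $\beta\equiv1$ modulo $s\dbZ[\omega]$, we have $s\mid A_0$ and
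$B\equiv1\pmod s$. Suppose that a prime $p$ divides both $A_0$ and $B$. A prime ideal of
$\dbQ(\omega)$ above $p$ then contains both $\beta$ and its conjugate $\beta'$. Hence $p$
divides $(\beta-\beta')^2=s^2(\omega-\omega')^2$, so $p\mid s$, contrary to $B\equiv1\pmod s$.
Thus $(A_0,B)=1$. If $A_0$ were zero, we would have $B=\pm1$ and $|\beta|=|\beta'|=1$. This is
impossible, since $|\beta-\beta'|=2N|\omega-\omega'|^3>2$.

Now let $p^h$ be a prime power dividing $NA_0$. If $p\mid s$, then $B\equiv1\pmod p$ and
$p\nmid k$, so Hensel's lemma shows $B$ to be a $k$-th power modulo $p^h$. If $p\nmid s$, then
$p^h\mid A_0$, and taking norms gives $B^2\equiv(\beta\beta')^k\pmod{p^h}$. Since $k$ is odd and
$p\nmid B$, the same conclusion follows. The Chinese Remainder Theorem completes the proof.
\end{proof}

\begin{proof}[The proof of Theorem \ref{theorem1.2}] The conclusion passes from a polynomial to
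its divisors. On multiplying by $t^2+1$ if necessary, we may therefore suppose that the roots of
$f$ are a quadratic irrational $\alpha$, its conjugate, and rational numbers $c_1,\ldots,c_l$.
Choose $N\in\dbN$ so that $\omega=N\alpha$ and all the numbers $Nc_i$ are algebraic integers.
Apply Lemma \ref{lemma2.1} with $k$ satisfying (\ref{1.1}), and put $A=NA_0$. Then
$A\alpha+B=\beta^k$, and $z^k\equiv B\pmod A$ for some integer $z$.

The integers $A$ and $A_0$ have the same prime divisors. Consequently $z$ and the integers
$$r_i=Ac_i+B=A_0(Nc_i)+B\qquad(1\le i\le l)$$
are coprime to $A$. In particular $r_i\ne0$, since $A$ is even.

Next choose pairwise coprime $k_1,\ldots,k_l$, each coprime to $2k\phi(|A|)$ and each satisfying
(\ref{1.1}). Put $\Gamma=k_1\cdots k_l$, and take $e_i\in\dbN$ with
$$ke_i\equiv1\pmod{k_i}\quad\text{and}\quad e_i\equiv0\pmod{\Gamma/k_i}.$$
Set $\lambda=r_1^{e_1}\cdots r_l^{e_l}$. Then $\lambda^k/r_i$ is the $k_i$-th power of a non-zero
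integer for each $i$. Since $(\Gamma,\phi(|A|))=1$ and $(\lambda z,A)=1$, there is an integer $u$
with $\lambda u^\Gamma\equiv z\pmod A$. Hence
$$g(t)=\bigl(\lambda^k(At+u)^{k\Gamma}-B\bigr)/A$$
lies in $\dbZ[t]$, and it has odd degree $k\Gamma$.

Let $\tau$ be a root of $f(g(t))$, and put $\xi=A\tau+u$. If $g(\tau)=\alpha$, then
$(\lambda\xi^\Gamma)^k=\beta^k$. Thus $\xi^\Gamma\in\dbQ(\alpha,e^{2\pi i/k})$, and $\tau$ has
degree at most $2\phi(k)\Gamma$. The conjugate of $\alpha$ is handled in the same way. If
$g(\tau)=c_i$, then $\xi^{k\Gamma}=r_i/\lambda^k$, so $\xi^{k\Gamma/k_i}$ is a rational multiple
of a $k_i$-th root of unity. In this case $\tau$ has degree at most $\phi(k_i)k\Gamma/k_i$.
Every irreducible factor of $f(g(t))$ therefore has degree at most $2\delta k\Gamma$, and it
suffices to take $\delta\le\eps/2$.
\end{proof}

\section{Substitutions on hyperbolae}
The next lemma lets a function on a hyperbola play the role of the auxiliary polynomial $g$. By
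the {\it degree} of an algebraic point we mean the degree over $\dbQ$ of the field generated by
its coordinates.

\begin{lemma}\label{lemma3.1} Let $D$ and $N$ be non-zero rational numbers, with $D$ positive
and not a square, and let $P_0$ be a rational point on the hyperbola
$$\calC:\quad x^2-Dy^2=N.$$
Let $f\in\dbZ[t]$ have degree $d\ge1$, and let $g\in\dbQ[x,y]$ have degree $k\ge1$. Suppose that
\begin{enumerate}
\item[(i)] the homogeneous part of $g$ of degree $k$ is not divisible by $x^2-Dy^2$;
\item[(ii)] $g$ is unbounded above on the branch of $\calC(\dbR)$ containing $P_0$;
\item[(iii)] every algebraic point $P$ of $\calC$ with $f(g(P))=0$ has degree at most $\Delta$.
\end{enumerate}
Let $v$ be the denominator of $g(P_0)$. Then there are infinitely many $n\in\dbN$, coprime to
$v$, for which
$$P^+(f_v(n))\ll n^{\Delta/(2k)}.$$
\end{lemma}

\begin{proof} After rescaling $y$, we may suppose that $D$ is an integer. Write
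$P_0=(x_0,y_0)$ and $Q(r,s)=r^2-Ds^2$, and define quadratic forms $X,Y\in\dbQ[r,s]$ by
$$X\pm Y\sqrt D=(x_0\pm y_0\sqrt D)(r\pm s\sqrt D)^2.$$
The map $\pi:(r:s)\mapsto(X/Q,Y/Q)$ sends the projective line, with the two zeros of $Q$ removed,
into $\calC$. It is injective, because on its image
$$x+y\sqrt D=(x_0+y_0\sqrt D)\frac{r+s\sqrt D}{r-s\sqrt D}.$$
Since $\pi$ is defined over $\dbQ$, a point and its image have the same number of conjugates.

Consider the binary forms with rational coefficients
$$G=Q^kg(X/Q,Y/Q)\quad\text{and}\quad H=Q^{kd}f(G/Q^k),$$
of degrees $2k$ and $2kd$. At $(r,s)=(\pm\sqrt D,1)$, the vector $(X,Y)$ is a non-zero multiple
of $(\pm\sqrt D,1)$. Hypothesis (i) therefore gives
\begin{equation}\label{3.1}
G(\pm\sqrt D,1)\ne0.
\end{equation}
Thus $H$ and $Q$ have no common projective zero, and $\pi$ maps each zero of $H$ to a point $P$
with $f(g(P))=0$. By (iii), we may write
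\begin{equation}\label{3.2}
H=cH_1\cdots H_l,
\end{equation}
where $c\in\dbQ^\times$ and each $H_i\in\dbZ[r,s]$ is a form of degree at most $\Delta$.

Choose $M\in\dbN$ with $MG\in\dbZ[r,s]$. By squaring a non-trivial solution of the Pell equation
with coefficient $DM^2$, we obtain $\eta=r_1+s_1\sqrt D>1$, where $r_1$ and $s_1$ are integers
with $Q(r_1,s_1)=1$ and $(r_1,s_1)\equiv(1,0)\pmod M$. For $j\in\dbZ$, write
$\eta^j=r_j+s_j\sqrt D$. The pair $(r_j,s_j)$ satisfies the same equation and congruence. Hence
$G(r_j,s_j)$ differs from $G(1,0)=g(P_0)$ by an integer, and
$$n_j=vG(r_j,s_j)=vg(\pi(r_j:s_j))$$
is an integer coprime to $v$. By (\ref{3.1}), we have $|n_j|\asymp\eta^{2k|j|}$ when $|j|$ is
large.

As $j\to\pm\infty$, the points $\pi(r_j:s_j)$ tend to the two ends of the branch containing
$P_0$. By (i), the function $g$ tends to $+\infty$ or $-\infty$ at each end, and by (ii) the
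first possibility occurs at one end at least. Letting $j$ run in that direction, we have
$n_j\to+\infty$. The integer $f_v(n_j)=v^dH(r_j,s_j)$ is then eventually non-zero. By
(\ref{3.2}), each of its prime factors divides either the numerator of $cv^d$ or one of the
non-zero integers
$$H_i(r_j,s_j)\ll\eta^{\Delta|j|}\ll n_j^{\Delta/(2k)}.$$
This proves the lemma.
\end{proof}

\section{Smoothness of cubic polynomials}
When $f$ is reducible, Theorem \ref{theorem1.1} follows with $v=1$ on applying Theorem
\ref{theorem1.2} with $\eps/2$ in place of $\eps$. One takes $n=g(m)$ with $|m|$ large, and since
$\deg g$ is odd, the sign of $m$ may be chosen to make $n$ positive.

Suppose from now on that $f$ is an irreducible cubic, and let $\alpha$ be a real root. Put
$$E=\dbQ(\sqrt2),\qquad L=E(\alpha)\subset\dbR,\qquad
\gamma=\frac{\alpha+\sqrt2}{\alpha-\sqrt2}.$$
Then $[L:E]=3$ and $[L:\dbQ]=6$. We denote by a bar the automorphism of $L$ which fixes $\alpha$
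and sends $\sqrt2$ to $-\sqrt2$. Note that $\bar\gamma=\gamma^{-1}$.

\begin{lemma}\label{lemma4.1} Let $k\in\dbN$ be coprime to $6$. Then there exist
$a\in E^\times$ and $b\in\dbQ$ such that
\begin{equation}\label{4.1}
\alpha=a\gamma^k+b+\bar a\gamma^{-k}.
\end{equation}
\end{lemma}

\begin{proof} We first show that $\gamma^k\notin E$. Otherwise, the number
$\nu={\rm Norm}_{L/E}(\gamma)$ would satisfy $\nu^k=\gamma^{3k}$. Since $L$ is real and $k$ is odd,
this gives $\gamma^3=\nu\in E$. As $(k,3)=1$, it follows that $\gamma\in E$. But then
$\alpha=\sqrt2(\gamma+1)/(\gamma-1)$ lies in $E$, which is false.

Thus $\gamma^k$ has degree $3$ over $E$, and so $\gamma^k,1,\gamma^{-k}$ is a basis for $L$ over
$E$. Write $\alpha=a\gamma^k+b+c\gamma^{-k}$ with $a,b,c\in E$. Applying the automorphism gives
$\alpha=\bar c\gamma^k+\bar b+\bar a\gamma^{-k}$, whence $c=\bar a$ and $b\in\dbQ$. Finally,
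$a\ne0$ because $\alpha$ is irrational.
\end{proof}

\begin{proof}[The proof of Theorem \ref{theorem1.1}] Take $\delta<\eps/3$. Choose coprime natural
numbers $k_1$ and $k_2$, both coprime to $6$ and both satisfying (\ref{1.1}). Put $k=k_1k_2$, let
$a$ and $b$ be as in Lemma \ref{lemma4.1}, and write $\kappa=\bar a/a$. From (\ref{4.1}) we obtain
the identity
\begin{equation}\label{4.2}
aW+b+\bar aW^{-1}-\alpha=aW^{-1}(W-\gamma^k)(W-\kappa\gamma^{-k}).
\end{equation}
We shall treat the first factor with the exponent $k_1$, and the second with $k_2$. Choose an
integer $e$ satisfying
\begin{equation}\label{4.3}
e\equiv0\pmod{k_1}\quad\text{and}\quad e\equiv1\pmod{k_2}.
\end{equation}
Put $\lambda=\sigma\kappa^e$, with $\sigma=\pm1$ chosen so that $a\lambda>0$. Since
$\kappa\bar\kappa=1$, we have $\bar\lambda=\lambda^{-1}$. Define
\begin{equation}\label{4.4}
g(x,y)=a\lambda(x+y\sqrt2)^k+b+\bar a\bar\lambda(x-y\sqrt2)^k.
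\end{equation}
The coefficients of $g$ lie in $E$ and are fixed by conjugation, so $g\in\dbQ[x,y]$.

We apply Lemma \ref{lemma3.1} to the hyperbola $\calC:x^2-2y^2=1$ with $P_0=(1,0)$. The part of
$g$ of degree $k$ does not vanish at $(\sqrt2,1)$, so (i) holds. For a point $P=(x,y)$ of $\calC$,
put $w=x+y\sqrt2$. Then $x-y\sqrt2=w^{-1}$, and therefore
\begin{equation}\label{4.5}
g(P)=aW+b+\bar aW^{-1},\quad\text{where}\quad W=\lambda w^k.
\end{equation}
The branch containing $P_0$ is given by $w>0$, and $a\lambda>0$, so (ii) holds also.

It remains to bound the degree of a point $P$ of $\calC$ with $f(g(P))=0$. As $f$ is irreducible
and $g$ has rational coefficients, we may replace $P$ by a conjugate and suppose that
$g(P)=\alpha$. By (\ref{4.2}) and (\ref{4.5}), either $\lambda w^k=\gamma^k$ or
$\lambda w^k=\kappa\gamma^{-k}$. In view of (\ref{4.3}), the numbers
$$\rho_1=\sigma\gamma^{k_2}\kappa^{-e/k_1}\quad\text{and}\quad
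\rho_2=\sigma\gamma^{-k_1}\kappa^{(1-e)/k_2}$$
both lie in $L$. Since $k_1$ and $k_2$ are odd, our two alternatives read
$$w^k=\rho_1^{k_1}\quad\text{or}\quad w^k=\rho_2^{k_2}.$$
Hence, for $i=1$ or $2$, we have $w^{k/k_i}=\zeta\rho_i$ for some $k_i$-th root of unity $\zeta$.
The coordinates of $P$ lie in $E(w)$, and so the degree of $P$ is at most
$$[L(\zeta,w):L(\zeta)]\,[L(\zeta):L]\,[L:\dbQ]\le\frac{k}{k_i}\cdot\phi(k_i)\cdot6<6\delta k.$$

Thus (iii) holds with $\Delta=6\delta k$. Let $v$ be the denominator of
$g(P_0)=a\lambda+b+\bar a\bar\lambda$. Lemma \ref{lemma3.1} supplies infinitely many $n\in\dbN$,
coprime to $v$, with $P^+(f_v(n))\ll n^{3\delta}$. Since $3\delta<\eps$, all but finitely many of
these values are $n^\eps$-smooth, and the theorem follows.
\end{proof}

\section{A family of trinomials}
For the cubics of Theorem \ref{theorem1.3}, the substitution underlying Cardano's formula can be
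made using algebraic units, and then no denominators arise. The argument is in the spirit of
Schinzel's treatment of special quadratics in \cite[Theorem 14]{Sch}.

\begin{proof}[The proof of Theorem \ref{theorem1.3}] Since $|27ab^2-2|\ge25$, there is a real
quadratic unit $\eta$ with $|\eta|>2$ and $\eta+\eta^{-1}=27ab^2-2$. Let $\omega$ be a complex
square root of $\eta$, and put $s=\omega+\omega^{-1}$, so that $s^2=27ab^2$. For odd $j\in\dbN$,
define
$$n_j=3b(\omega^j+\omega^{-j})/s.$$
The quotient $(\omega^j+\omega^{-j})/s$ is a polynomial in $s^2$ with integral coefficients. Thus
$n_j\in\dbZ$, and plainly $|n_j|\asymp|\eta|^{j/2}$. The identity
$(z+z^{-1})^3-3(z+z^{-1})=z^3+z^{-3}$ gives
$$an_j^3-n_j=b(\omega^{3j}+\omega^{-3j})/s.$$
Since $f(n)f(-n)=b^2-(an^3-n)^2$, we deduce that
\begin{align*}
27af(n_j)f(-n_j)&=\eta+\eta^{-1}-\eta^{3j}-\eta^{-3j}\\
&=-\eta^{-3j}(\eta^{3j+1}-1)(\eta^{3j-1}-1).
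\end{align*}

Take $k_1$ and $k_2$ coprime to one another and to $6$, both satisfying (\ref{1.1}). There are
infinitely many odd $j\in\dbN$ with $k_1\mid3j+1$ and $k_2\mid3j-1$. For such $j$, each divisor
$h$ of $3j\pm1$ satisfies $\phi(h)\le\phi(3j\pm1)\le4\delta j$. By the last display, every prime
factor of $f(|n_j|)$ divides the norm of $\Phi_h(\eta)$ for one of these $h$, where $\Phi_h$ is the
$h$-th cyclotomic polynomial. This norm is a non-zero integer of absolute value at most
$$(1+|\eta|)^{2\phi(h)}\le|\eta|^{16\delta j}\ll|n_j|^{32\delta}.$$
The theorem follows on taking $\delta<\eps/32$.
\end{proof}

\section{Quartic and quintic polynomials}
Here we apply Lemma \ref{lemma3.1} with $k=1$. We need a quadratic polynomial whose value at each
root $\alpha$ of $f$ is a square in $\dbQ(\alpha)$, and whose value at some integer is a rational
square. We obtain both properties by completing the square in a sextic, a device familiar from
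Mestre's construction \cite{Mes} of elliptic curves of large rank.

\begin{proof}[The proof of Theorem \ref{theorem1.4}] Let $F\in\dbQ[t]$ be the monic quintic
proportional to $t^{5-d}f(t)$. For a large natural number $m$, write
$$(t-m)F(t)=t^6+u_1t^5+\ldots+u_6.$$
Each $u_i$ is a polynomial in $m$ of degree at most $1$, and $u_1=-m+O(1)$. Put
$$R(t)=t^3+\rho_1t^2+\rho_2t+\rho_3,$$
where
$$\rho_1=\tfrac12u_1,\qquad\rho_2=\tfrac12(u_2-\rho_1^2),\qquad
\rho_3=\tfrac12u_3-\rho_1\rho_2.$$
Then
\begin{equation}\label{6.1}
R(t)^2-(t-m)F(t)=Dt^2+Bt+C,
\end{equation}
with
$$D=\rho_2^2+2\rho_1\rho_3-u_4,\qquad B=2\rho_2\rho_3-u_5,\qquad C=\rho_3^2-u_6.$$
All of these quantities lie in $\dbQ[m]$. The leading terms of $\rho_1,\rho_2,\rho_3$ are $-m/2$,
$-m^2/8$, $-m^3/16$, and so those of $D,B,C$ are $5m^4/64$, $m^5/64$, $m^6/256$. The leading term
of $4DC-B^2$ is therefore $m^{10}/1024$. It follows that $D$ and $N=C-B^2/(4D)$ are both positive
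when $m$ is large.

There are arbitrarily large $m$ for which $D=D(m)$ is not a rational square. For suppose
otherwise, and let $M$ be a common denominator of the coefficients of $D(m)$. Then
$M\sqrt{D(m)}$ is an integer for all large $m$. The second differences of this sequence are
integers, and yet they converge to the irrational number $M\sqrt5/4$, a contradiction.

Fix $m$ so that $D$ is positive and not a square, and $N$ is positive. On the hyperbola
$\calC:x^2-Dy^2=N$, consider the function $g=y-B/(2D)$. By (\ref{6.1}), the equation of $\calC$
may be written
\begin{equation}\label{6.2}
x^2=R(g)^2-(g-m)F(g).
\end{equation}
Thus $P_0=(R(m),m+B/(2D))$ lies on $\calC$, and $g(P_0)=m$ is an integer.

Hypothesis (i) of Lemma \ref{lemma3.1} is clear. Hypothesis (ii) holds because $N>0$, so that $y$
takes every real value on each branch. Finally, if $g(P)=\alpha$ is a root of $f$, then
(\ref{6.2}) gives $x=\pm R(\alpha)$. Both coordinates of $P$ therefore lie in $\dbQ(\alpha)$, and
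(iii) holds with $\Delta=d$. The lemma, with $k=v=1$, now yields $P^+(f(n))\ll n^{d/2}$ for
infinitely many $n\in\dbN$.
\end{proof}

\section{An obstruction to integrality}
By Lemma \ref{lemma3.1}, a single rational point of $x^2-2y^2=1$, with $x>0$, at which the function
(\ref{4.4}) is an integer would allow us to take $v=1$ in Theorem \ref{theorem1.1}. We close by
showing that a local condition can exclude every such point.

\begin{proposition}\label{proposition7.1} In the notation of \S4, suppose that a prime ideal
$\grp$ of $E$ satisfies
$$\ord_\grp(a)=1,\qquad\ord_\grp(\bar a)=0,\qquad\ord_\grp(b)\ge0.$$
Then $g(P)\notin\dbZ$ for every rational point $P$ of $x^2-2y^2=1$.
\end{proposition}

\begin{proof} Let $W$ be as in (\ref{4.5}), and put $h=\ord_\grp(W)$. Since $\ord_\grp(\kappa)=-1$,
we have $h\equiv-e\pmod k$. By (\ref{4.3}), therefore, $k_1\mid h$ and $k_2\mid h+1$. Both $k_1$
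and $k_2$ exceed $1$, so $h$ is neither $0$ nor $-1$. The terms $aW$ and $\bar aW^{-1}$ in
(\ref{4.5}) have orders $h+1$ and $-h$, of which exactly one is negative. Since $\ord_\grp(b)\ge0$,
it follows that $\ord_\grp(g(P))<0$.
\end{proof}

The congruences (\ref{4.3}), which make both factors in (\ref{4.2}) cyclotomic, are thus also the
source of the denominator. No prime of this kind exists when $\kappa$ is a unit, and it is an
analogous circumstance that is exploited in \S5. We do not know how to arrange this for an
arbitrary cubic, and the question of \S1 remains open for general irreducible cubics at integral
arguments.

\end{document}
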